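# A short proof of the Freidlin–Hu–Wentzell theorem on motion with vanishing friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin, Hu and Wentzell studied the small-mass limit of a Langevin equation whose friction vanishes on an interval, or on a band of a cylinder. They showed that the regularized motion converges to a Markov process on the space in which that region is collapsed to a point. We derive both of their convergence theorems, and the existence of the limit processes, from one monotonicity property of a linear ordinary differential equation. The proof needs no exit-time or mixing estimates, and it works for continuous coefficients.

## 1. Introduction

### Previous work

Freidlin, Hu and Wentzell [FHW] considered the Smoluchowski–Kramers equation with friction $\lambda+\varepsilon$, where $\lambda$ vanishes in a region. They found its limit as $\varepsilon\downarrow0$ in dimension one (Theorem 2.1) and for a driftless model on a cylinder (Theorem 3.1). See also the thesis [H].

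Their proof cuts trajectories at two families of stopping times. It estimates exit times and exit distributions, shows that the angle equidistributes near the band, and balances four auxiliary parameters against $\varepsilon$. The limit process is constructed separately, by solving a singular differential equation. The argument takes twenty lemmas, and several of the two-dimensional steps are left to analogy. I know of no other proof of the cylinder theorem.

There are results for related models. Freidlin, Koralov and Wentzell [FKW] treat pockets of large diffusivity, again by stopping times and mixing. Chen and Peng [CP] and Li and Sun [LS] treat highly conducting sets and layers by Mosco convergence, which gives convergence of finite-dimensional distributions. In dimension one there are also general convergence criteria in terms of scale and speed [S, FW].

### What is new

We solve the resolvent equation only for $\varepsilon>0$, where it is regular, one Fourier mode at a time. The key observation is that the flux of the solution, plus the speed function, is monotone. This bounds the flux uniformly in $\varepsilon$. That one bound gives the existence of the limit process, the gluing condition, the loss of the angle in the band, and convergence.

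The resulting theorem contains both theorems of [FHW] and is slightly more general:

- The coefficients need only be continuous, and a drift in the $y$ direction is allowed on the cylinder.
- Nothing is assumed about $\int dy/\lambda$ at the two edges of the band. In particular, one integral may converge while the other diverges. This case, which requires non-Lipschitz $\lambda$, is left open in [FHW, §3].

The general multidimensional conjecture of [FHW, §4] is not addressed.

The use of Fourier modes and the maximum principle to construct the limit is taken from [FHW]. Proving convergence through $\varepsilon$-dependent test functions is the classical method of Trotter and Kurtz [EK]. See [B, BP] for its use in other interface problems.

## 2. The theorem

### The regularized motion

Fix $a<0<b$ and put
$$I=[a-1,b+1],\qquad K=[-1,1],\qquad M=S^1\times I,\qquad S^1=\mathbb R/2\pi\mathbb Z .$$
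We call $S^1\times K$ the *band*. Let the friction $\lambda$ and the force $\beta$ be continuous on $I$, with $\lambda=0$ on $K$ and $\lambda>0$ on $I\setminus K$. Write $\lambda_\varepsilon=\lambda+\varepsilon$ for $0\le\varepsilon\le1$.

For $\lambda\in C^1$ and $\varepsilon>0$, let $q^\varepsilon=(\theta^\varepsilon,y^\varepsilon)$ be the solution, stopped on $\partial M$, of
$$d\theta=\frac{dW^1}{\lambda_\varepsilon(y)},\qquad 
dy=\Big(\frac{\beta}{\lambda_\varepsilon}-\frac{\lambda'}{2\lambda_\varepsilon^3}\Big)(y)\,dt+\frac{dW^2}{\lambda_\varepsilon(y)}. \tag{1}$$
Here $W^1,W^2$ are independent Brownian motions, with filtration $(\mathcal F_t)$. The second equation is (2.1) of [FHW], and for $\beta=0$ the system is their (3.2).

The scale and speed functions of $y^\varepsilon$ are
$$u_\varepsilon(y)=\int_0^y\lambda_\varepsilon e^{-B_\varepsilon},\qquad 
v_\varepsilon(y)=2\int_0^y\lambda_\varepsilon e^{B_\varepsilon},\qquad\text{where } B_\varepsilon(y)=2\int_0^y\beta\lambda_\varepsilon .$$
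We drop the subscript when $\varepsilon=0$. Then $u_\varepsilon'\to u'$ and $v'_\varepsilon\to v'$ uniformly, and $u'=v'=0$ on $K$. We write $D_wf=\partial_yf/w'$.

In the coordinate $z=u_\varepsilon(y)$, the second equation of (1) reads $dz=e^{-B_\varepsilon}dW^2$. Its coefficient is Lipschitz in $z$, with derivative $-2\beta$. We use this form to define $q^\varepsilon$ when $\lambda$ is only continuous. Put
$$L_\varepsilon=D_{v_\varepsilon}D_{u_\varepsilon}+\frac1{2\lambda_\varepsilon^2}\partial_\theta^2,
\qquad\text{and note that}\quad D_{v_\varepsilon}D_{u_\varepsilon}=\tfrac12e^{-2B_\varepsilon}\partial_z^2 .$$
If $\phi$ is $C^2$ in $(\theta,z)$ and $L_\varepsilon\phi=0$ on $\partial M$, then by Itô's formula
$$\phi(q_t^\varepsilon)-\int_0^tL_\varepsilon\phi(q_s^\varepsilon)\,ds\quad\text{is a martingale.}\tag{2}$$

### The limit operator

Let $\tilde y=\operatorname{sgn}(y)(|y|-1)_+\in[a,b]$. The map
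$$\pi(\theta,y)=\tilde y\,(1,\cos\theta,\sin\theta)$$
collapses the band to a point $\mathfrak o$. Its image $\mathfrak C\subset\mathbb R^3$ is a compact double cone, which is the state space of [FHW] up to the obvious homeomorphism. We identify $C(\mathfrak C)$ with the continuous functions on $M$ that are constant on the band. The supremum norm is $\|\cdot\|$.

Off the band, set
$$Af=D_vD_uf+\frac1{2\lambda^2}\partial_\theta^2f. \tag{3}$$
The domain $D(A)$ consists of those $f\in C(\mathfrak C)$ that satisfy two conditions.

**(D1)** The derivatives in (3) exist and are continuous off the band, and $Af$ extends to an element of $C(\mathfrak C)$ that vanishes on $\partial M$.

**(D2)** For every $\theta$, the function $D_uf(\theta',y)$ has finite limits $\ell_\pm(\theta)$ as $(\theta',y)\to(\theta,\pm1)$ from outside the band, and
$$\int_0^{2\pi}\ell_+\,d\theta=\int_0^{2\pi}\ell_-\,d\theta .$$

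These are conditions (3.7)–(3.10) of [FHW]. By compactness of $S^1$, the limits in (D2) are uniform in $\theta$. The factor $\frac12$ in (3) is missing from [FHW, (3.6)]. This is a misprint: the factor is dictated by (1), and it appears in their (3.31) and (4.2).

Let $A_1$ be the restriction of $A$ to functions independent of $\theta$, regarded as functions of $\tilde y\in[a,b]$. This is the operator of [FHW, §2]. There the gluing condition is written with one-sided difference quotients. That is equivalent by the mean value theorem, since $D_uf$ has one-sided limits whenever $D_vD_uf$ is bounded.

> **Theorem.**
>
> **(a)** The closure of $A$ generates a conservative Feller semigroup on $C(\mathfrak C)$, whose Markov process $X$ has continuous paths. If the starting points satisfy $\pi(q_0^\varepsilon)\to x$ as $\varepsilon\downarrow0$, then $\pi(q^\varepsilon)$ converges weakly in $C([0,\infty);\mathfrak C)$ to $X$ started at $x$.
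>
> **(b)** The same holds for the operator $A_1$, which is already closed, and the processes $\tilde y^\varepsilon$ on $[a,b]$.

Part (a) contains Theorem 3.1 and Lemma 3.1 of [FHW]. Part (b) contains their Theorem 2.1 and Lemma 2.1.

### Standard tools

We use three textbook facts about processes on a compact set $E\subset\mathbb R^d$.

**Hille–Yosida theorem** [EK, Ch. 4, Thm. 2.2]. Let $A$ be a densely defined linear operator on $C(E)$ with $A1=0$. Suppose that $Af\le0$ at every maximum point of $f$, and that $1-A$ has dense range. Then the closure of $A$ generates a conservative Feller semigroup.

**Uniqueness for the martingale problem** [EK, Ch. 4, Thm. 4.1]. Let $A$ be as above, and let $Y$ be a continuous process. If $f(Y_t)-\int_0^tAf(Y_s)\,ds$ is a martingale for every $f\in D(A)$, then $Y$ is a Markov process with that semigroup.

**Aldous's criterion** [A]. A sequence $Y^k$ of continuous adapted $E$-valued processes is tight in $C([0,\infty);E)$ if $Y^k_{\sigma_k+s_k}-Y^k_{\sigma_k}\to0$ in probability for all uniformly bounded stopping times $\sigma_k$ and all positive constants $s_k\to0$. (It is usually stated for Skorokhod space, in which the continuous paths form a closed subspace.)

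## 3. Proof

**Lemma 1.** *The domain $D(A)$ is dense in $C(\mathfrak C)$. If $f\in D(A)$ is real, then $Af\le0$ at every maximum point of $f$. Consequently*
$$\|f\|\le\|f-Af\|. \tag{4}$$

*Proof.* Call $F=e^{in\theta}g(y)$ a *mode* if $n\in\mathbb Z$, the function $g:I\to[0,1]$ is continuous, and $F$ is constant on the band. Thus $g$ is constant on $K$, and it vanishes there if $n\ne0$. Modes are closed under products and conjugation, include $1$, and separate the points of $\mathfrak C$. By the Stone–Weierstrass theorem their span is dense.

Given a mode, write $g=\gamma\circ u$ with $\gamma$ continuous on $u(I)$. Approximate $\gamma$ uniformly by a $C^2$ function $k$ that equals $\gamma(0)$ near $0$. Then $f=e^{in\theta}k(u(y))$ is constant near the band, and
$$Af=\tfrac12e^{in\theta}\big(e^{-2B}k''(u)-n^2\lambda^{-2}k(u)\big).$$
An arbitrarily small uniform change of $k$ near the two endpoints, leaving its endpoint values fixed, gives $k''$ any prescribed values there. Choose them so that $Af=0$ on $\partial M$. Then $f\in D(A)$, which proves density.

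The maximum principle is clear on $\partial M$, where $Af=0$. At interior points off the band it is the second derivative test in the variables $\theta$ and $u(y)$.

Suppose the maximum is at $\mathfrak o$, and let $\bar f(y)$ be the average of $f$ over $\theta$. The limit of $D_u\bar f$ is $\le0$ as $y\downarrow1$ and $\ge0$ as $y\uparrow-1$. By (D2), both limits are $0$. Averaging (3) over $\theta$ shows that $D_vD_u\bar f\to Af(\mathfrak o)$ as $y\downarrow1$. If $Af(\mathfrak o)>0$, then $D_u\bar f>0$ just to the right of $1$, so $\bar f>f(\mathfrak o)$ there. This is a contradiction.

Applying the maximum principle to $f$ and $-f$ gives (4). ∎

The next lemma is the heart of the proof.

**Lemma 2.** *For every mode $F$ there are $f\in D(A)$ and functions $f_\varepsilon$, to which (2) applies, such that*
$$f-Af=F,\qquad f_\varepsilon-L_\varepsilon f_\varepsilon=F,\qquad \|f_\varepsilon-f\|\to0\quad(\varepsilon\downarrow0).$$

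*Proof.* Let $F=e^{in\theta}g$ and $c_\varepsilon=1+n^2/(2\lambda_\varepsilon^2)$. Constants $C$ below do not depend on $\varepsilon$.

*Step 1: the regular problem.* For $\varepsilon>0$, consider the following linear boundary value problem with continuous coefficients:
$$h_\varepsilon'=p_\varepsilon u_\varepsilon',\qquad 
p_\varepsilon'=(c_\varepsilon h_\varepsilon-g)\,v_\varepsilon',\qquad 
h_\varepsilon=g\ \text{ on }\partial I. \tag{5}$$
The equations say that $D_{v_\varepsilon}D_{u_\varepsilon}h_\varepsilon=c_\varepsilon h_\varepsilon-g$. So $c_\varepsilon h_\varepsilon\le g$ at an interior maximum of $h_\varepsilon$, and $c_\varepsilon h_\varepsilon\ge g$ at an interior minimum. Hence every solution satisfies
$$0\le h_\varepsilon\le\max g\le1 .$$
In particular the homogeneous problem has only the zero solution, so (5) has exactly one solution.

Put $f_\varepsilon=e^{in\theta}h_\varepsilon$. It is $C^2$ in $(\theta,z)$, and $L_\varepsilon f_\varepsilon=f_\varepsilon-F$ vanishes on $\partial M$. So (2) applies to it.

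*Step 2: the flux $p_\varepsilon$ is bounded.* Fix a short closed interval $J\subset I\setminus K$ that contains an endpoint of $I$. On $J$, the functions $c_\varepsilon$, $v_\varepsilon'$ and $1/u_\varepsilon'$ are bounded uniformly in $\varepsilon$. In particular $|p_\varepsilon'|\le C$ on $J$. By the mean value theorem, $|h'_\varepsilon|\le1/|J|$ at some point of $J$, so $|p_\varepsilon|\le C$ at that point. It follows that $|p_\varepsilon|\le C$ at each endpoint of $I$.

Since $g\le 1$ and $h_\varepsilon\ge0$, we have on all of $I$
$$(p_\varepsilon+v_\varepsilon)'\ \ge\ c_\varepsilon h_\varepsilon v_\varepsilon'\ \ge\ 0. \tag{6}$$
A monotone function lies between its endpoint values. Together with the integral of (6), this gives
$$\|p_\varepsilon\|\le C,\qquad \int_Ic_\varepsilon h_\varepsilon v_\varepsilon'\,dy\le C. \tag{7}$$

*Step 3: passing to the limit.* Apply Helly's selection theorem to the bounded monotone functions $p_\varepsilon+v_\varepsilon$. Every sequence $\varepsilon\downarrow0$ has a subsequence along which $p_\varepsilon\to p$ pointwise, where $p+v$ is bounded and monotone. By bounded convergence, $h_\varepsilon$ converges uniformly to
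$$h(y)=g(a-1)+\int_{a-1}^yp\,u' .$$

Since $u'=0$ on $K$, the function $h$ is constant on $K$. On $K$ we also have $c_\varepsilon v_\varepsilon'\ge n^2e^{B_\varepsilon}/\varepsilon$, so (7) yields
$$n^2\int_Kh_\varepsilon\,dy\le C\varepsilon. \tag{8}$$
Thus $h=0$ on $K$ if $n\ne0$. In every case, $f=e^{in\theta}h$ belongs to $C(\mathfrak C)$.

On compact subsets of $I\setminus K$, the right side of the second equation in (5) converges uniformly. So on $I\setminus K$ the function $p$ is $C^1$, and
$$D_uh=p,\qquad D_vp=\Big(1+\frac{n^2}{2\lambda^2}\Big)h-g .$$
This says that $Af=f-F$ off the band. The function $f-F$ lies in $C(\mathfrak C)$ and vanishes on $\partial M$, so (D1) holds.

The limits in (D2) exist because $p+v$ is bounded and monotone. If $n\neq0$, both integrals in (D2) vanish because of the factor $e^{in\theta}$. If $n=0$, then $c_\varepsilon=1$, and we may pass to the limit on all of $I$ to get $p'=(h-g)v'$. Then $p$ is continuous on $I$ and constant on $K$, which gives (D2).

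So $f\in D(A)$ and $f-Af=F$. By (4), applied to real and imaginary parts, this equation has only one solution. The limit therefore does not depend on the subsequence, and $f_\varepsilon\to f$ uniformly as $\varepsilon\downarrow0$. ∎

**Proof of the theorem.**

*Existence.* From now on all functions are real. Let $\mathcal T$ be the span of the real and imaginary parts of modes. It is dense in $C(\mathfrak C)$, and by Lemma 2 it lies in the range of $1-A$. Lemma 1 and the Hille–Yosida theorem give the Feller semigroup.

Let $\mathcal D=\{f\in D(A):f-Af\in\mathcal T\}$. By (4), $\mathcal D$ is dense in $D(A)$ for the norm $\|f\|+\|Af\|$. Hence it is also dense in $C(\mathfrak C)$. By Lemma 2 and linearity, for every $f\in\mathcal D$ there are $f_\varepsilon$, to which (2) applies, with
$$\|f_\varepsilon-f\|\to0,\qquad\|L_\varepsilon f_\varepsilon-Af\|\to0. \tag{9}$$
The passage from (9) to weak convergence is standard, and we include it for completeness.

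*Tightness.* Let $\varepsilon_k\to0$, and let $\sigma_k,s_k$ be as in Aldous's criterion. For $f\in C(\mathfrak C)$ put
$$\Delta_kf=f(q^{\varepsilon_k}_{\sigma_k+s_k})-f(q^{\varepsilon_k}_{\sigma_k}).$$
If $f\in\mathcal D$, optional stopping in (2) gives
$$\big|\mathbf E[\Delta_kf\mid\mathcal F_{\sigma_k}]\big|\le2\|f-f_{\varepsilon_k}\|+s_k\|L_{\varepsilon_k}f_{\varepsilon_k}\|\to0 .$$
By density, $\mathbf E[\Delta_kf\mid\mathcal F_{\sigma_k}]\to0$ in $L^\infty$ for every $f\in C(\mathfrak C)$. The identity
$$(\Delta_kf)^2=\Delta_k(f^2)-2f(q^{\varepsilon_k}_{\sigma_k})\,\Delta_kf$$
then gives $\mathbf E(\Delta_kf)^2\to0$. Taking for $f$ the three coordinates of $\mathfrak C\subset\mathbb R^3$ verifies Aldous's criterion for $\pi(q^{\varepsilon_k})$.

*Identification of the limit.* Let $Y$ be a weak limit point. It has continuous paths and $Y_0=x$. For $f\in\mathcal D$ and a continuous path $\omega$ in $\mathfrak C$, put
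$$N_t(\omega)=f(\omega_t)-\int_0^tAf(\omega_r)\,dr .$$
By (2) and (9), $N_t(\pi(q^\varepsilon))$ differs from a martingale by an error that tends to $0$ uniformly on bounded time intervals. The functional $N_t$ is bounded and continuous. Hence
$$\mathbf E\big[(N_t(Y)-N_s(Y))\,\Psi(Y)\big]=0$$
for $s<t$ and every bounded continuous functional $\Psi$ of the path up to time $s$.

So $N(Y)$ is a martingale for all $f\in\mathcal D$, and by density for all $f\in D(A)$. By uniqueness for the martingale problem, $Y$ is the process $X$ started at $x$. This proves (a), including continuity of paths.

For (b), run the same proof with the variable $\theta$ deleted. Only $n=0$ occurs, and $\mathcal T$ is all of $C([a,b])$. Thus $1-A_1$ is onto, and (4) shows that $A_1$ is closed. ∎

## 4. Remarks

**1. Comparison with the original argument.** The bound $|h_\varepsilon'|\le C\lambda_\varepsilon$, which follows from (7), replaces the exit-time and exit-probability estimates of [FHW]. Inequality (8) replaces their angular mixing argument (Lemmas 3.3–3.9). Their singular equation (3.12) never has to be analysed, because its solution arises as the limit of (5).

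**2. The fluxes of nonzero modes need not vanish.** The proof of Lemma 3.1 in [FHW] asserts that $D_uh(1+)=0$ when $n\ne0$. It derives this from a nonzero increasing solution $\xi$ of the homogeneous equation with $\xi(1+)=D_u\xi(1+)=0$. Such a solution need not exist.

For example, take $\beta=0$ and $\lambda=(|y|-1)_+^2$. The flux $p=D_u\xi$ is increasing, so $\xi\le pu\le(y-1)\lambda p$ for $y>1$. Then
$$p'=(2\lambda+n^2/\lambda)\,\xi\le Cp,$$
and $p(1+)=0$ forces $\xi\equiv0$ by Gronwall's inequality. The proof above is unaffected: the averaged condition (D2) requires only that these fluxes be finite, which follows from (6).
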